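\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sos}{{\rm sos}}
\begin{document}

\title{Layered self-organized states of $^4$He below the superfluid transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically the self-organized superfluid formed in $^4$He heated from above under gravity. When heat diffuses much faster than the order parameter relaxes, the model F equations reduce to a free-boundary problem. Its self-organized solutions are upward-drifting stacks of superfluid slabs and normal layers. For any stack with small temperature steps, periodic or not, the mean distance from the lambda line is $(Q/aJ^*)^{3/4}$ in scaled units. Here $Q$ is the heat flux, $a$ is the mode-coupling constant, and $J^*$ is the stall current known from superconducting wires. Phase-slip sheets and platelike vortex arrays are two forms of the same layer. Corrugations of a layer decay if $Q$ exceeds about four times the flux carried by conduction. We also prove an inequality for every bounded three-dimensional solution, whatever its defects. It shows that, at large $Q$, no state with weak temperature fluctuations is more than about 10\% closer to the lambda line than the stack.
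\end{abstract}

\maketitle

\section{Introduction}

Close to the lambda point, a small heat flux has a large effect on liquid $^4$He \cite{RMP}. Uniform counterflow is possible only below a critical temperature that falls with increasing flux \cite{Onuki83,HD}. A superfluid in contact with warmer normal fluid settles at a somewhat lower temperature, which is fixed by the structure of the HeI--HeII interface \cite{Onuki83}.

Gravity makes the transition temperature $T_\lambda(z)$ rise with the height $z$. We measure the distance below it by
\begin{equation}
\epsilon=1-T/T_\lambda(z).
\end{equation}
Onuki \cite{Onuki87} predicted that a sample heated from above can adjust its temperature gradient to that of $T_\lambda$, so that $\epsilon$ becomes homogeneous. Moeur {\it et al.} \cite{Moeur} observed such states. They lie on the superfluid side when the flux $\mathcal Q$, in erg/cm$^2$s, exceeds about 1. For $5\lesssim\mathcal Q\lesssim60$ the data follow
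\begin{equation}
\epsilon_\sos\cong1.0\times10^{-8}\mathcal Q^{0.813}.
\label{exp}
\end{equation}

A superfluid needs defects to support a temperature gradient, and it has been difficult to calculate $\epsilon_\sos$ from their dynamics. The empirical Gorter--Mellink resistance of a vortex tangle would give \cite{YO}
\begin{equation}
\epsilon_\sos^{\rm v}\cong1.3\times10^{-10}\mathcal Q^{1.35},
\label{GM}
\end{equation}
which is far too small. Haussmann \cite{Haussmann} combined a Hartree approximation with the renormalization group. His result agrees well with the data for $\mathcal Q\lesssim15$ but grows too fast at larger flux, and it treats defects only indirectly. One-dimensional simulations \cite{Onuki87,WM} produced temperature staircases maintained by phase slips. Weichman and Miller \cite{WM} noticed that the staircase lies roughly between the two temperatures mentioned above.

Yabunaka and Onuki \cite{YO} integrated model F in three dimensions at $\mathcal Q=11.2$. They found phase-slip sheets and platelike vortex aggregates, which turn into each other and carry similar temperature drops. Their value $\epsilon_\sos\cong6.3\times10^{-8}$ is close to the measured $7.1\times10^{-8}$. This single run leaves open what selects $\epsilon_\sos$, how it depends on the flux, and whether other arrangements of vortices could bring it down to Eq.~(\ref{GM}).

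We address these questions for the equations of Ref.~\onlinecite{YO}, which are given in Sec.~II. In Sec.~III we construct self-organized states by matched asymptotic expansions, obtain $\epsilon_\sos$ as a function of the flux, and examine three-dimensional disturbances. The only numerical input there is the published solution for a normal--superconducting interface \cite{Likharev,Dolgert}. In Sec.~IV we derive a bound that involves no approximation.

\section{Model Equations}

We use the renormalized model F \cite{HHS} without noise, scaled as in Ref.~\onlinecite{YO}. The unit of reduced temperature is $\tilde\epsilon=2.5\times10^{-8}$, the unit of length is $1.6\times10^{-3}$~cm, and the scaled downward flux is $Q=\mathcal Q/11.2$. The scaled temperature $A$ and the scaled distance $\tau=\epsilon/\tilde\epsilon$ are related by
\begin{equation}
\tau=Gz-A,
\end{equation}
with $G=0.04$ on earth. Note that $\tau$ is positive below the lambda line. With $\rho=|\Psi|^2$ and ${\bf j}={\rm Im}(\Psi^*\nabla\Psi)$, the order parameter and the entropy obey
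\begin{align}
&\partial_t\Psi=\frac{iA}{a}\Psi+L\left[\xi^{-1/2}\tau+\nabla^2-\xi^{-1}\rho\right]\Psi,
\label{F1}\\
&\partial_t\left(A-\tfrac12a^2\xi^{-1/2}\rho\right)=\nabla\cdot(a{\bf j}+\lambda\nabla A).
\label{F2}
\end{align}
The kinetic coefficients are
\begin{equation}
L=b_\psi\xi^{0.325},\qquad\lambda=b_\lambda\xi^{0.675},
\label{kin}
\end{equation}
where $\xi=\ell_g\tanh(1/\ell_g|\tau|^{2/3})$ and $\ell_g=G^{-2/5}$. On earth $\xi$ differs from $\tau^{-2/3}$ by at most 1\% for $\tau\ge2$. The simulation \cite{YO} used $a=1$, $b_\psi=0.2$, and $b_\lambda=1$.

The downward heat flux is $aj_z+\lambda\partial_zA$. We call a state self-organized if $\tau$ remains bounded over an arbitrarily tall region, so that the mean of $\partial_zA$ is $G$. The mean of $\tau$ is written $\tau_\sos$.

For $\xi=\tau^{-2/3}$, a uniform flow $\Psi\propto e^{ikz}$ carries the flux $a\tau^{4/3}k\xi(1-k^2\xi^2)$. Maximizing over $k$ gives the critical line \cite{Onuki83},
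\begin{equation}
\tau_c(Q)=(Q/aJ_c)^{3/4},\qquad J_c=\frac{2}{3\sqrt3}=0.3849.
\label{tc}
\end{equation}

We take $b_\lambda$ and the combination
\begin{equation}
u=\frac{\xi}{L\lambda}=\frac1{b_\psi b_\lambda}
\end{equation}
as the independent kinetic parameters. The latter does not depend on the temperature and equals 5 in the simulation. In Sec.~III we let $b_\lambda\to\infty$ at fixed $u$, $a$, $Q$, and $b_\lambda G$, and we set $\xi=\tau^{-2/3}$. This is the limit of a small ratio $b_\psi/b_\lambda$ of the two relaxation rates. The nonlinearity and the mode coupling are kept at full strength.

\section{Asymptotic results}

We seek solutions made of superfluid and normal domains with sizes of order $b_\lambda$. Their interfaces will be found to move at speeds of order $1/b_\lambda$, so the pattern evolves on the time scale $b_\lambda^2$.

Inside the domains, the left-hand side of Eq.~(\ref{F2}) is then smaller than the flux gradients by a factor $1/b_\lambda$. In a superfluid domain the phase $\theta$ of $\Psi$ satisfies $\partial_t\nabla\theta\cong\nabla A/a$, whence $\nabla A=O(b_\lambda^{-2})$. To leading order we therefore have
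\begin{equation}
\begin{array}{lll}
\nabla A=0,&\nabla\cdot{\bf j}=0&\text{(superfluid)},\\[2pt]
\Psi=0,&\nabla\cdot\lambda\nabla A=0&\text{(normal)}.
\end{array}
\label{outer}
\end{equation}
The superflow is subcritical provided that $\tau>\tau_c$.

Next we resolve a horizontal interface crossed by a flux $Q$. Let $A_s$ be the temperature on its superfluid side. We measure the height in units of the local $\xi$ and the time in units of $\lambda\xi$, calling them $x$ and $t'$, and we set
\begin{equation}
\Psi=\xi^{-1/2}\psi\,e^{i\int A_sdt/a},\qquad A=A_s-\frac{a\mu}{\lambda\xi}.
\end{equation}
The temperature varies by only $O(1/b_\lambda)$ across the interface, so $\tau$, $\xi$, $L$, and $\lambda$ are constant there. The entropy storage term is again of relative order $1/b_\lambda$. Equations (\ref{F1}) and (\ref{F2}) become
\begin{align}
&u(\partial_{t'}+i\mu)\psi=\partial_x^2\psi+\psi-|\psi|^2\psi,
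\label{T1}\\
&{\rm Im}(\psi^*\partial_x\psi)-\partial_x\mu=J\equiv Q/a\tau^{4/3}.
\label{T2}
\end{align}
These are the equations of a superconducting wire carrying the current $J$. They are invariant under $x\to-x$, $\psi\to\psi^*$, $\mu\to-\mu$ at fixed $J$. Hence the upper and lower faces of a superfluid domain obey the same law of motion, which is not true at finite $b_\lambda$.

We use the following results of Likharev \cite{Likharev} and of Dolgert {\it et al.} \cite{Dolgert}, obtained numerically and by asymptotic analysis. For $0<J<J_c$, Eqs.~(\ref{T1}) and (\ref{T2}) have a uniformly moving interface between the subcritical flow and the normal state. The ordered phase advances with a velocity $v(J)$, which is positive below a stall current $J^*(u)$ and negative above it. Near that current,
\begin{equation}
v\cong(J^*-J)/\eta.
\end{equation}
Table II of Ref.~\onlinecite{Dolgert} gives $J^*=0.3407$ and $\eta=0.6400$ for $u=5$, and $J^*=0.3838$ for $u=1$. Furthermore, $J^*\to J_c$ as $u\to0$.

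In our units the superfluid advances with the velocity
\begin{equation}
V(\tau,Q)=v(Q/a\tau^{4/3})/\lambda(\tau).
\label{V}
\end{equation}
Together with the continuity of the temperature and the flux, Eqs.~(\ref{outer}) and (\ref{V}) form a closed free-boundary problem for horizontal or slightly corrugated interfaces. The velocity vanishes at
\begin{equation}
\tau^*(Q)=(Q/aJ^*)^{3/4}>\tau_c(Q),
\label{tstar}
\end{equation}
which is the limiting form of the interface temperature of Ref.~\onlinecite{Onuki83}. For a small change $\delta Q$ of the local flux and small $\tau-\tau^*$,
\begin{equation}
V\cong m\left(\tau-\tau^*-\frac{3\tau^*}{4Q}\delta Q\right),\qquad
m=\frac{4J^*}{3\eta\lambda\tau^*}.
\label{Vlin}
\end{equation}

We now construct the self-organized states. In a horizontal stack $Q$ is independent of $z$, and Eq.~(\ref{outer}) gives
\begin{equation}
\frac{\partial\tau}{\partial z}=
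\begin{cases}
G&\text{in a superfluid slab},\\
G-Q/\lambda&\text{in a normal layer}.
\end{cases}
\end{equation}
Thus $\tau$ has a bounded sawtooth profile only if $Q>\lambda G$. Choose a value $\tau_t$ slightly above $\tau^*$ for the top of each slab. Since $m>0$, there is a unique $\tau_b$ slightly below $\tau^*$ such that
\begin{equation}
V(\tau_t,Q)=-V(\tau_b,Q)\equiv c>0.
\end{equation}
With $\Delta\tau=\tau_t-\tau_b$, we give the slabs and the normal layers the thicknesses
\begin{equation}
s=\frac{\Delta\tau}{G},\qquad
\ell=\int_{\tau_b}^{\tau_t}\frac{d\tau}{Q/\lambda-G}.
\end{equation}
Each slab then grows at its top and melts at its bottom at the same rate. The profile $\tau(z-ct)$ has the period $d=s+\ell$, and the $n$th slab has the temperature $A_0+G(nd+ct)$. This is an exact periodic solution of the free-boundary problem. For small $\Delta\tau$,
\begin{equation}
c\cong\tfrac12m\Delta\tau,\qquad\ell/d\cong\lambda G/Q.
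\label{frac}
\end{equation}
The second relation agrees with the defect fraction estimated in Ref.~\onlinecite{YO}. The construction requires $\ell\gg\xi$, that is, $\Delta\tau\gg1/b_\lambda$.

The normal layers are supercooled, but their temperature gradient stabilizes them, as an electric field does in a wire \cite{IK}. Indeed, for $\mu=-Jx$ a small disturbance $e^{ikx}$ evolves according to $dk/dt'=J$ and $u\,d\ln|\psi|/dt'=1-k^2$. It grows at most by the factor $\exp(4/3uJ)$, which is about 2.2 for $u=5$, and then decays.

The mean of $\tau$ does not depend on the periodicity. Consider any time-dependent stack at constant $Q$ in which $y=\tau-\tau^*$ is of order $\Delta\tau\ll1$. Let $y_1$ and $y_2$ be the values of $y$ on the two faces of a slab or a layer. From Eq.~(\ref{Vlin}), $\dot s=m(y_1+y_2)$ for a slab and $\dot\ell=-m(y_1+y_2)$ for a layer. The profile of $y$ between the faces is linear, so that
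\begin{equation}
\frac{d}{dt}s^2=4m\int_{\rm slab}y\,dz,\qquad
\frac{d}{dt}\ell^2=-4m\int_{\rm layer}y\,dz.
\end{equation}
The neglected terms add $O(\Delta\tau^2)$ to the integrands. If the thicknesses stay positive and bounded, the left-hand sides have zero time averages. Summing over the slabs and the layers, we obtain our main result,
\begin{equation}
\tau_\sos=\left(\frac{Q}{aJ^*}\right)^{3/4}+O(\Delta\tau^2).
\label{main}
\end{equation}
The leading term is independent of gravity, of the mobility, and of the arrangement of the layers. Gravity enters only through the fraction in Eq.~(\ref{frac}).

Layers may also be created or destroyed at zero thickness. Such events leave the total normal thickness continuous, so the average of $V$ over all the interfaces must still vanish in a steady state. Then $\tau^*$ lies within the range of $\tau$, and Eq.~(\ref{main}) holds with an error at most $\Delta\tau$.

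There is no correction to Eq.~(\ref{main}) of order $1/b_\lambda$ alone. The planar equations (\ref{F1}) and (\ref{F2}) are invariant under $z\to-z$, $t\to-t$, $\Psi\to\Psi^*$ if the signs of $b_\psi$, $b_\lambda$, and $G$ are reversed as well. This operation preserves $u$ and $Q$ and exchanges the two faces of a slab. The first-order shifts of their stall temperatures are therefore opposite and cancel in the mean.

The defects reside inside the normal layers. Far from an interface, Eq.~(\ref{T1}) gives the Airy tail $|\psi|\sim\exp(-\sqrt{2uJ}\,|x|^{3/2}/3)$ \cite{Dolgert}. In the interior of a layer the equation is linear and the tails of the two adjacent slabs add,
\begin{equation}
\Psi\cong f_1e^{i\theta_1}+f_2e^{i\theta_2}.
\end{equation}
The difference $\theta_2-\theta_1$ advances at the rate $\Delta A/a$, where $\Delta A$ is the temperature step across the layer. Zeros of $\Psi$ occur on the surface $f_1=f_2$ wherever $\theta_2-\theta_1=\pi$ modulo $2\pi$.

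If the phase difference is uniform along this surface, $\Psi$ vanishes periodically on all of it and we have a phase-slip sheet. Otherwise the zeros are vortex lines sweeping along the surface, like the kinematic vortices of superconducting films \cite{kinematic}. The overlap of the tails is exponentially small in $(\ell/\xi)^{3/2}$, so the thermal resistance is the same in the two cases. This accounts for the ease with which sheets and vortex plates were seen to convert into each other \cite{YO}.

We finally examine corrugations of a layer in the periodic stack with small $\Delta\tau$. Let its lower and upper faces, at $z=0$ and $\ell$, be displaced by $\zeta_1$ and $\zeta_2$. Both are proportional to $e^{\sigma t}$ and vary horizontally with a wave number $q\neq0$. Each slab remains isothermal and its mean heat balance is unchanged, so different layers decouple. The temperature change is harmonic inside the layer and equals $-Q\zeta_i/\lambda$ on the faces, giving
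\begin{equation}
\delta A=-\frac Q\lambda\,\frac{\zeta_1\sinh q(\ell-z)+\zeta_2\sinh qz}{\sinh q\ell}.
\end{equation}
The flux changes on the two faces are
\begin{equation}
\frac{\delta Q_1}{Q}=q\frac{\zeta_1\cosh q\ell-\zeta_2}{\sinh q\ell},\quad
\frac{\delta Q_2}{Q}=q\frac{\zeta_1-\zeta_2\cosh q\ell}{\sinh q\ell}.
\end{equation}
By reflection symmetry, the induced tangential superflow affects $V$ only at second order. Equation (\ref{Vlin}) then gives
\begin{equation}
\sigma\zeta_i=\pm m\left(G\zeta_i-\frac{3\tau^*}{4Q}\delta Q_i\right),
\end{equation}
with the upper sign for $i=1$. The terms $G\zeta_i$ are of higher order because $G\ell\ll\tau^*$. The pinching mode $\zeta_1=-\zeta_2$ and the bending mode $\zeta_1=\zeta_2$ have the rates
\begin{align}
\sigma_p&=-\tfrac34m\tau^*q\coth(q\ell/2),\\
\sigma_b&=-\tfrac34m\tau^*q\tanh(q\ell/2)+\sigma_0.
\label{sb}
\end{align}
A superfluid protrusion concentrates the heat flux and is thereby melted back. This is the Mullins--Sekerka mechanism \cite{MS} with the opposite sign. A related stabilization by current is known for superconductors \cite{Aranson}.

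The first term in Eq.~(\ref{sb}) vanishes as $q\to0$, so we must keep the correction $\sigma_0$ of first order in $\Delta\tau$. It matters only for $q\ell\ll1$, where the layer is locally flat and has a fixed step $\Delta A$. Let $\bar\tau$ be the mean of $\tau$ on its two faces. The fast pinching mode adjusts the local thickness so that $V(\bar\tau,Q_{\rm loc})=0$, where $Q_{\rm loc}=\lambda\Delta A/\ell$. Up to relative corrections $O(\Delta\tau^2)$, the local thickness and drift velocity are
\begin{equation}
\ell=\frac{\lambda(\bar\tau)\Delta A}{aJ^*\bar\tau^{4/3}},\qquad
c=\tfrac12m(\bar\tau)(\Delta A-G\ell).
\end{equation}
From Eq.~(\ref{kin}), $\lambda\propto\bar\tau^{-0.45}$. Hence $m\propto\bar\tau^{-0.55}$ and $\ell\propto\bar\tau^{-0.45-4/3}$. A displacement $\zeta$ changes $\bar\tau$ by $G\zeta$, so that
\begin{equation}
\sigma_0=G\frac{dc}{d\bar\tau}
=-\frac{mG\Delta A}{2\tau^*}\left(0.55-\frac73\frac{\lambda G}{Q}\right).
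\end{equation}
Both modes therefore decay at every nonzero $q$ if
\begin{equation}
Q>4.24\,\lambda G.
\label{stab}
\end{equation}
For smaller $Q$ the layers bend spontaneously at long wavelengths.

\section{Exact results}

We now return to Eqs.~(\ref{F1})--(\ref{kin}) with arbitrary positive parameters and the full $\xi(\tau)$. As in Ref.~\onlinecite{YO}, the cell is periodic in the horizontal directions and $\Psi=0$ on the plates. We consider any smooth solution for which the fields and their gradients are bounded in time. Nothing is assumed about the zeros of $\Psi$.

To look at the neighborhood of a height $z_0$, we introduce the weight $w(z)\propto\exp(-2|z-z_0|/H)$, normalized to unity over the cell. The symbol $\av{\cdots}$ denotes the average over a long time and over the horizontal plane, followed by integration over $z$ with this weight. The long-time limit is taken along a sequence on which the averages converge. In the spirit of the bounds for turbulent convection \cite{Howard}, we use only averaged balance laws.

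By Eq.~(\ref{F2}), the flux averaged over the time and the horizontal plane is a constant $Q$ independent of $z$. Thus
\begin{equation}
a\av{j_z}=Q-G\av{\lambda}+\av{\lambda\partial_z\tau}.
\label{flux}
\end{equation}
Equation (\ref{F1}) gives
\begin{equation}
\partial_t\rho=2L\left[\xi^{-1/2}\tau\rho-\xi^{-1}\rho^2+{\rm Re}(\Psi^*\nabla^2\Psi)\right].
\end{equation}
The left-hand side averages to zero. On the right we integrate by parts, which produces no boundary term. With ${\bf p}=\frac12\nabla\ln(wL)$, completing the square yields
\begin{equation}
\av{L|(\nabla+{\bf p})\Psi|^2}=\av{L(\xi^{-1/2}\tau+p^2)\rho}-X^2,
\label{virial}
\end{equation}
where $X^2=\av{L\rho^2/\xi}$. We define
\begin{equation}
R=\av{L(\tau+\xi^{1/2}p^2)_+^2},\qquad S=\av{\xi/L^3},
\end{equation}
where $(\cdots)_+$ is the positive part. By the Schwarz inequality, the first term on the right of Eq.~(\ref{virial}) is at most $X\sqrt R$, and $\av{\rho/L}\le X\sqrt S$.

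Since ${\bf p}$ is real, $j_z={\rm Im}[\Psi^*(\partial_z+p_z)\Psi]$. Another use of the Schwarz inequality gives
\begin{align}
\av{j_z}^2&\le\av{\rho/L}\av{L|(\nabla+{\bf p})\Psi|^2}\nonumber\\
&\le\sqrt S\,X^2(\sqrt R-X)\le\tfrac4{27}S^{1/2}R^{3/2}.
\end{align}
In the last step we maximized over $X$. When Eqs.~(\ref{kin}) and (\ref{flux}) are inserted, $b_\psi$ cancels and we find
\begin{multline}
Q-G\av{\lambda}+\av{\lambda\partial_z\tau}\\
\le aJ_c\av{\xi^{0.025}}^{1/4}
\av{\xi^{0.325}(\tau+\xi^{1/2}p^2)_+^2}^{3/4}.
\label{bound}
\end{multline}
This holds for all $z_0$ and $H$, with $p\le H^{-1}+0.1625|\nabla\ln\xi|$.

In a self-organized region we may take $H$ large. The term $\av{\lambda\partial_z\tau}$ is then $O(1/H)$, because $\lambda\partial_z\tau$ is the derivative of a bounded function. Equation (\ref{bound}) becomes a lower bound on a moment of $\tau$. If the fluctuations of $\tau$ are weak, we expand it around the mean and use $\xi=\tau^{-2/3}$ to obtain
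\begin{equation}
\tau_\sos\ge\left(\frac{Q-\lambda G}{aJ_c}\right)^{3/4},
\label{lower}
\end{equation}
up to terms quadratic in $\tau-\tau_\sos$ and in $\nabla\tau$. The fluctuations of $\Psi$ may be arbitrarily strong. The gradient correction is numerically small: at the parameters of the simulation, even the full normal-fluid gradient $Q/\lambda$ gives $\xi^{1/2}p^2\cong0.005$.

Thus the critical line (\ref{tc}), originally the stability limit of uniform flow, also limits time-dependent flows with any density of vortices and phase slips. For $Q\gg\lambda G$, the ratio of Eq.~(\ref{main}) to Eq.~(\ref{lower}) is
\begin{equation}
(J_c/J^*)^{3/4}=
\begin{cases}
1.096&(u=5),\\
1.002&(u=1),
\end{cases}
\end{equation}
and it tends to 1 as $u\to0$. In the limit of Sec.~III, the smallest possible $\tau_\sos$ among weakly fluctuating states is bracketed between these two expressions.

\section{Summary and remarks}

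We have solved for self-organized superfluid states of model F at a small ratio of the relaxation rates. Each slab must on average melt at its bottom as fast as it grows at its top. This condition ties the mean temperature to the stall temperature of the interface.

For $a=1$ and $u=5$, Eq.~(\ref{main}) reads
\begin{equation}
\epsilon_\sos\cong9.2\times10^{-9}\mathcal Q^{3/4},
\label{final}
\end{equation}
with no parameter fitted to the self-organized state. At $\mathcal Q=11.2$ it gives $\tau_\sos=2.24$. The lower bound (\ref{lower}) is 2.0, the simulation \cite{YO} gave 2.5, and the experiment \cite{Moeur} gives 2.85. Equation (\ref{final}) is below Eq.~(\ref{exp}) by 17\% at $\mathcal Q=5$ and by 29\% at $\mathcal Q=60$.

With $b_\lambda=1$ and $G=0.04$, the existence condition $Q>\lambda G$ becomes roughly $\mathcal Q>0.8$, close to the observed onset. The stability condition (\ref{stab}) becomes $\mathcal Q>2.3$, which covers the range of Eq.~(\ref{exp}). On the other hand, the Gorter--Mellink value (\ref{GM}) violates Eq.~(\ref{lower}) from the lower end of that range up to $\mathcal Q\sim10^3$. At $\mathcal Q=11.2$ it does so by a factor of 15. No choice of vortex configuration can remove this discrepancy within the model.

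The two parts of our work have different standing. Inequality (\ref{bound}) is proved for all bounded solutions. Section III is a singular perturbation calculation without rigorous error estimates, and it relies on the published $v(J)$.

The value $b_\lambda=1$ used in the simulation lies outside the regime of thick layers, so the comparisons with Eq.~(\ref{final}) are extrapolations. Two facts make them reasonable. The first-order correction in $1/b_\lambda$ cancels. Also, for $u$ near 5, the thin phase-slip centers of Eqs.~(\ref{T1}) and (\ref{T2}) exist only in a narrow range of currents just below $J^*$ \cite{KB}, so thin sheets should select nearly the same temperature.

Our stability analysis concerns slow corrugations with wavelengths much longer than $\xi$. It does not cover vertical modulations of the stack or the fast second-sound modes, which were studied for a single interface in Ref.~\onlinecite{Weichman98}. Nor have we shown that general initial states evolve into a stack. States farther from the lambda line than Eq.~(\ref{main}) are not excluded.

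Thermal noise has been neglected throughout. Activated vortex rings should lower the flux that a superfluid can carry at a given temperature. Whether they explain the difference between the exponents $3/4$ and $0.813$ remains to be examined.

\end{document}
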